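# The Host–Maass theorem for non-abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Host and Maass proved that a transitive homeomorphism has trivial second-order regionally proximal relation exactly when it is an inverse limit of 2-step nilsystems. We classify the transitive metrizable systems with trivial relation $\mathbf{RP}^{[d]}$, for every $d$ and every compactly generated acting group. The answer includes non-equicontinuous systems with no nontrivial nilfactor. We also prove that $\mathbf{RP}^{[d]}$ is an equivalence relation in every minimal system with an invariant measure, for any group. This answers a question of Glasner, Gutman and Ye about amenable groups.

## 1. Introduction

A *system* is a compact Hausdorff space $X$ with a continuous action of a group $G$. It is *transitive* if some orbit is dense. Lie groups are second countable. Lie groups and manifolds need not be connected. Inverse limits are taken along factor maps. We put $\gamma_0(G)=\gamma_1(G)=G$ and $\gamma_{k+1}(G)=[\gamma_k(G),G]$.

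Write $X^{[n]}=X^{\{0,1\}^n}$. The constant configuration with value $x$ is $x^{[n]}$. The configuration $(x,y_*)$ equals $x$ at the vertex $0$ and $y$ elsewhere. For a face $F$ of $\{0,1\}^n$, let $[g]_F\in G^{[n]}$ equal $g$ on $F$ and $1$ elsewhere. The Host–Kra group $\mathrm{HK}^n=\mathrm{HK}^n(G)$ is generated by the $[g]_F$ with $\operatorname{codim}F\le1$. The set of *cubes* is
$$Q^n(X)=\overline{\{f x^{[n]}: f\in \mathrm{HK}^n,\ x\in X\}}.$$
Following [GGY], define
$$\mathbf{RP}^{[d]}(X)=\{(c_0,c'_0): (c,c')\in Q^d(X\times X),\ c_\omega=c'_\omega\text{ for all }\omega\neq0\},$$
$$\mathbf{NRP}^{[d]}(X)=\{(x,y):(x,y_*)\in Q^{d+1}(X)\}.$$
The relation $\mathbf{RP}^{[1]}$ is the classical regionally proximal relation. For $G=\mathbb Z$, $\mathbf{RP}^{[2]}$ is exactly the relation of Host and Maass. A system has *order* $d$ if $\mathbf{NRP}^{[d]}$ is the diagonal $\Delta$. In minimal systems $\mathbf{RP}^{[d]}\subset\mathbf{NRP}^{[d]}$. Equality holds for abelian groups, but not in general.

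### Previous results

- Host and Maass [HM] for $d=2$, and Host, Kra and Maass [HKM] for all $d$, proved that a transitive $\mathbb Z$-system has $\mathbf{RP}^{[d]}=\Delta$ if and only if it is an inverse limit of $d$-step nilsystems.
- Shao and Ye [SY] proved that $\mathbf{RP}^{[d]}$ is an equivalence relation for minimal actions of abelian groups. For $d=1$, McMahon [M] had proved this for all minimal systems with an invariant measure. It fails for some minimal actions of non-amenable groups (see [GGY, §3.1]).
- Glasner, Gutman and Ye [GGY] proved that $\mathbf{NRP}^{[d]}$ is an equivalence relation in every minimal system.
- Gutman, Manners and Varjú [GMV3] proved that minimal metrizable systems with $\mathbf{NRP}^{[d]}=\Delta$ are inverse limits of nilsystems, provided $G$ has a dense subgroup generated by a compact set.

The condition $\mathbf{NRP}^{[d]}=\Delta$ forces $G$ to act through a nilpotent group. For the original relation $\mathbf{RP}^{[d]}$ and non-abelian $G$, Question 10.5 of [GGY] asks whether it is an equivalence relation when $G$ is amenable or the Bronstein condition holds. Question 10.6 asks for the structure of the quotient. I know of no earlier answer to either for $d\ge2$. The recent algebraic description of $\mathbf{RP}^{[d]}$ by Álvarez [A] is proved for abelian groups.

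### New results

**Definition.** A *$d$-step nil-compact system* is a compact homogeneous space $X=L/\Lambda$ of a Lie group $L$, on which $G$ acts through a continuous homomorphism $G\to L$, where $L$ has closed normal subgroups $S$ and $N$ such that:

- $S$ is compact, $N$ is $d$-step nilpotent, and $[S,N]=1$;
- $SN$ has finite index in $L$;
- each $N$-orbit, with its $N$-action, is a compact $d$-step nilsystem.

Throughout, $d\geq 1$.

**Theorem A.** *Let $G$ have a dense subgroup generated by a compact set, and let $X$ be a transitive metrizable $G$-system. The following are equivalent.*

1. $\mathbf{RP}^{[d]}(X)=\Delta$.
2. *$X$ is an inverse limit of $d$-step nil-compact systems, and $\gamma_d(G)$ acts equicontinuously on $X$.*

**Theorem B.** *Let $G$ be any group and $X$ a minimal $G$-system that has an invariant probability measure or a distal point. Then $\mathbf{RP}^{[d]}(X)$ is a closed invariant equivalence relation. The quotient is the largest factor with trivial $\mathbf{RP}^{[d]}$. Every factor map $X\to Y$ maps $\mathbf{RP}^{[d]}(X)$ onto $\mathbf{RP}^{[d]}(Y)$.*

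**Theorem C.** *Let $G$ be any group and $X$ a transitive metrizable $G$-system. Then $\mathbf{RP}^{[d]}(X)=\Delta$ if and only if $X$ is distal and there is a compact group $C\subset\operatorname{Homeo}(X)$, normalized by $G$, such that every orbit closure in $X^{\mathbb N}/C$ has order $d-1$. Both groups act diagonally on $X^{\mathbb N}$.*

Theorem B answers the amenable case of Question 10.5. I do not treat the Bronstein case. Theorem A then answers Question 10.6 for the metrizable systems of Theorem B, under the same hypothesis on $G$ as in [GMV3]. The structure theory of [GMV2, GMV3] is an input to Theorem A.

**Example 1.** Let $G$ act on $\mathbb T^2$, generated by a minimal translation by $\alpha$, the map $v(x,y)=(x,y+x)$, and $-\mathrm{id}$. This system is 2-step nil-compact, with $N=\mathbb T^2\rtimes\langle v\rangle$ and $S=1$. The group $\gamma_2(G)$ consists of translations, so $\mathbf{RP}^{[2]}=\Delta$. The system is not equicontinuous. It has no nontrivial nilfactor, because $\gamma_k(G)$ contains the minimal translation by $2^{k-1}\alpha$.

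**Example 2.** For irrational $\alpha$, the maps $\tau(x,y)=(x+\alpha,y+2x+\alpha)$ and $(x,y)\mapsto(-x,y)$ generate a 2-step nil-compact action of the infinite dihedral group. The element $\tau^{2^{d-1}}\in\gamma_d(G)$ does not generate an equicontinuous group. So the second condition in Theorem A(2) cannot be omitted.

**Sources of ideas.** The use of minimal idempotents on cubes follows [GGY]; see also [AD]. Testing regional proximality against return times goes back to Veech, [M] and [HSY]. Lemma 2.1 is the standard Host–Kra factorization. I use basic facts about distal systems and $\beta G$ from [Au, HS].

## 2. Cubical groups

A *cubical group* over a group $A$ is a sequence of subgroups $A^{(n)}\le A^{[n]}$, with $A^{(0)}=A$, that is stable under the *cube operations*: symmetries of the cube, restriction to faces, and duplication $a\mapsto(a,a)$. Its *vertex groups* are $A_n=\{a:(a,1_*)\in A^{(n)}\}$.

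**Lemma 2.1.**

1. *The $A_n$ decrease, and $[A_i,A_j]\subset A_{i+j}$. If $a\in A_{\operatorname{codim}F}$, then $[a]_F\in A^{(n)}$.*
2. *Order the faces $F_\eta=\{\omega\ge\eta\}$ by nondecreasing $|\eta|$. Every element of $A^{(n)}$ is an ordered product $\prod_\eta[a_\eta]_{F_\eta}$ with $a_\eta\in A_{|\eta|}$.*
3. *If all but one of the coordinates of an element of $A^{(n)}$ lie in a subgroup $B$, the remaining one lies in $A_nB$.*

*Proof.* Part 1 follows from restriction, duplication and the identity $\big[[a]_F,[b]_{F'}\big]=\big[[a,b]\big]_{F\cap F'}$.

For part 2, suppose an element is trivial at all vertices preceding $\eta$. Restricting to the face $\{\omega\le\eta\}$ shows that its value $a_\eta$ at $\eta$ lies in $A_{|\eta|}$. Multiply on the left by $[a_\eta]_{F_\eta}^{-1}$ and continue.

For part 3, assume by symmetry that the exceptional vertex is the last one. Then every $a_\eta$ except the last lies in $B$. ∎

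By part 3, a surjective homomorphism maps the vertex groups onto those of the image cubical group.

We also use the standard converse [GMV1, Appendix A]. If $\Phi_0\supset\Phi_1\supset\cdots$ satisfy $[\Phi_i,\Phi_j]\subset\Phi_{i+j}$, then the elements $[a]_F$ with $a\in\Phi_{\operatorname{codim}F}$ generate a cubical group with vertex groups $\Phi_n$. The vertex groups of $\mathrm{HK}^\bullet(G)$ are the $\gamma_n(G)$.

Let $X$ be distal, with Ellis group $E=E(X)$. Then $E$ is itself a minimal distal system, with Ellis group $E$. The set $Q^n(E)$ is the closure of $\mathrm{HK}^n$ in $E^{[n]}$. It is a group, and it preserves $Q^n(X)$ and $Q^n(X\times X)$.

Let $\Gamma_n$ be the vertex groups of $Q^\bullet(E)$. They are closed normal subgroups, with $\Gamma_1=E$ and $\gamma_n(E)\subset\Gamma_n$. If $X$ is minimal, then $Q^n(X)=Q^n(E)x^{[n]}$ for every $x$, and Lemma 2.1(3) gives
$$\mathbf{NRP}^{[s]}(X)=\{(x,y):x\in\Gamma_{s+1}y\}.$$
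So $X$ has order $s$ if and only if $\Gamma_{s+1}=1$. This property passes to factors, and the system $E/\Gamma_{s+1}$ has order $s$.

Finally, in any system, proximal pairs lie in $\mathbf{RP}^{[d]}$. Indeed, if $wx=wy$ for an idempotent $w\in\beta G$, apply
$$(1,w_*)=\prod_{i=1}^d[w]_{\{\omega_i=1\}} \tag{2.1}$$
to $(x,y)^{[d]}$. Hence a transitive system with $\mathbf{RP}^{[d]}=\Delta$ is distal, and therefore minimal.

## 3. Proof of Theorem B

In this section $G$ is discrete. The semigroup $\beta G$ acts on every system by $px=\lim_{g\to p}gx$.

Call a minimal system *recurrent* if, for each nonempty open $V$, the set $\{g:V\cap g^{-1}V\ne\emptyset\}$ belongs to every minimal idempotent of $\beta G$. Factors of recurrent systems are recurrent.

A minimal system with an invariant measure is recurrent. Indeed, every member of an idempotent contains all products $g_{i}g_{i+1}\cdots g_j$ of some sequence, and two of the sets $g_1\cdots g_nV$ must meet. A minimal system with a distal point is also recurrent, because its distal points are dense and are fixed by all idempotents.

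A *test set* is a nonempty open subset $V$ of a recurrent system. Put
$$\operatorname{Ret}_n(V)=\Big\{f\in\mathrm{HK}^n:\bigcap_\omega f_\omega^{-1}V\neq\emptyset\Big\},$$
$$\Sigma^n=\bigcap_{V_1,\dots,V_k}\overline{\operatorname{Ret}_n(V_1)\cap\dots\cap \operatorname{Ret}_n(V_k)}\ \subset(\beta G)^{[n]}.$$
The last intersection is over all finite families of test sets.

**Lemma 3.1.** *$\Sigma^n$ is a closed semigroup. It contains $p^{[n]}$ for every $p\in\beta G$, and $(1,w_*)$ for every minimal idempotent $w$. The family $\Sigma^\bullet$ is stable under the cube operations.*

*Proof.* Take $p,q\in\Sigma^n$, an open set $O\ni pq$, and test sets $V_j$. Right multiplication by $q$ is continuous, so some $f\in\bigcap_j\operatorname{Ret}_n(V_j)$ has $fq\in O$. The sets $V_j'=\bigcap_\omega f_\omega^{-1}V_j$ are test sets. Left multiplication by $f$ is continuous, so some $f'\in\bigcap_j\operatorname{Ret}_n(V'_j)$ has $ff'\in O$. Since $ff'\in\bigcap_j\operatorname{Ret}_n(V_j)$, we get $pq\in\Sigma^n$.

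The sets $\operatorname{Ret}_\bullet(V)$ contain the constants and are stable under the cube operations, so the same holds for $\Sigma^\bullet$. Recurrence gives $(1,w)\in\Sigma^1$. Now use (2.1). ∎

Fix a minimal idempotent $u$. Then $u^{[n]}$ is a minimal idempotent of $(\beta G)^{[n]}$, hence of $\Sigma^n$. Therefore
$$T^{(n)}=u^{[n]}\Sigma^nu^{[n]}$$
is a group. These groups form a cubical group over $u(\beta G)u$. Call its vertex groups $T_n$.

For a minimal system $X$ and $x\in X$, put $K^n(X)=\Sigma^nx^{[n]}$. To describe this set, consider finite arrays $(A_{\omega,j})$ of open sets, each column $j$ lying in one system. Say that $f\in\mathrm{HK}^n$ *solves* the array if $\bigcap_\omega f_\omega^{-1}A_{\omega,j}\neq\emptyset$ for every $j$. Then:

> **(∗)** $c\in K^n(X)$ if and only if, for all open $U_\omega\ni c_\omega$ and all test sets $V_1,\dots,V_k$, the array with column $(U_\omega)$ and constant columns $V_1,\dots,V_k$ is solvable.

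Necessity is clear. For sufficiency, let $f$ be a solution. By minimality, $fg^{[n]}x^{[n]}\in\prod U_\omega$ for some $g$, and $fg^{[n]}$ is still a solution. Compactness finishes the argument. In particular, $K^n(X)$ does not depend on $x$.

For $n\ge1$, define $R_n(X)=\{(x,y):(x,y_*)\in K^n(X)\}$.

**Lemma 3.2.** *For every minimal $X$,*
$$R_n(X)=\{(x,y):ux\in T_nuy\}. \tag{3.1}$$
*This is a closed invariant equivalence relation. The quotient is distal, and $T_n$ acts trivially on it.*

*Proof.* Suppose $(x,y_*)=p(uy)^{[n]}$ with $p\in\Sigma^n$. The element $t=u^{[n]}pu^{[n]}\in T^{(n)}$ sends $(uy)^{[n]}$ to $(ux,(uy)_*)$. Lemma 2.1(3), applied to the stabilizer of $uy$, gives $ux\in T_nuy$.

Conversely, $ux\in T_nuy$ gives $(ux,(uy)_*)\in K^n(X)$. Choose idempotents $v,w\in(\beta G)u$ with $vx=x$ and $wy=y$. They satisfy $vu=v$ and $wv=w$. Applying $v^{[n]}$ gives $(x,(vy)_*)$, and then applying $(1,w_*)$ gives $(x,y_*)$. Both operations preserve $K^n(X)$. This proves (3.1).

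So $R_n(X)$ is an equivalence relation. It is closed and invariant by its definition. It contains $(x,wx)$ for every minimal idempotent $w$. These idempotents therefore act trivially on the quotient, which is thus distal. The last assertion follows from (3.1). ∎

**Lemma 3.3.** *If $X$ is recurrent and $n\geq1$, it suffices in (∗) to use test sets in minimal distal systems.*

*Proof.* Let $V_j\subset Z_j$ be arbitrary test sets, and let $\pi_j:Z_j\to Z_j/R_n(Z_j)$ be the quotient maps. Factor maps of minimal systems are semi-open, so $V_j^\circ=\operatorname{int}\pi_j(V_j)$ is a test set in a distal system. By hypothesis, the array with column $(U_\omega)$ and constant columns $\pi_j^{-1}V_j^\circ$ is solvable. We replace the entries $\pi_j^{-1}V_j^\circ$ by $V_j$, one at a time.

Let $f$ solve the current array $(A_{\omega,j})$, and suppose $A_{\eta,i}=\pi_i^{-1}V_i^\circ$. All the sets $O_j=\bigcap_\omega f_\omega^{-1}A_{\omega,j}$ are test sets. Pick $y\in O_i$. There is $x\in f_\eta^{-1}V_i$ with $\pi_ix=\pi_iy$. The configuration equal to $x$ at $\eta$ and to $y$ elsewhere lies in $K^n(Z_i)$.

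By (∗), there are $f'\in\bigcap_{j\ne i}\operatorname{Ret}_n(O_j)$ and $z\in Z_i$ with
$$f'_\eta z\in f_\eta^{-1}V_i,\qquad f'_\omega z\in O_i\quad(\omega\neq\eta).$$
Then $ff'$ solves the array with $A_{\eta,i}$ replaced by $V_i$. ∎

For a distal system we also write $T^{(n)}$ and $T_n$ for the images in $E^{[n]}$ and $E$. Since $u$ maps to $1$, the group $T^{(n)}$ is the image of $\Sigma^n$. So these images are closed. Note that $T_0=E$ and that each $T_n$ is normal.

**Lemma 3.4.** *If $X$ is minimal and distal, then*
$$Q^n(E\times E)=\{(q,qt):q\in Q^n(E),\ t\in T^{(n)}\}, \tag{3.2}$$
*and $\mathbf{RP}^{[d]}(X)=R_d(X)$ is the orbit relation of $T_d$.*

*Proof.* Formula (3.2) is trivial for $n=0$, and it passes to quotients of $E$. So we may take $E$ to be the Ellis group of the product of all minimal distal systems.

The group $Q^n(E)$ preserves $Q^n(E\times E)$. It therefore suffices to show that $(1^{[n]},t)\in Q^n(E\times E)$ if and only if $t\in T^{(n)}=K^n(E)$. The first condition says exactly that $t$ satisfies the condition in (∗) for the test sets that are neighbourhoods of $1\in E$.

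Given test sets $V_j$ in distal systems, choose $z_j\in V_j$ and put $V=\{p\in E:pz_j\in V_j\text{ for all }j\}$. This is a neighbourhood of $1$, and $\operatorname{Ret}_n(V)\subset\bigcap_j\operatorname{Ret}_n(V_j)$. Lemma 3.3 now gives (3.2).

Consequently every element of $Q^d(X\times X)$ has the form $(qx^{[d]},qtx^{[d]})$. If its two halves agree away from $0$, then $t_\omega x=x$ for $\omega\ne0$. Lemma 2.1(3) gives $t_0x\in T_dx$, so $q_0t_0x\in T_dq_0x$. Hence $\mathbf{RP}^{[d]}\subset R_d$.

The reverse inclusion holds in every recurrent system: for $(x,y)\in R_d$, use neighbourhoods of $y$ as test sets in (∗). ∎

*Proof of Theorem B.* The system $X$ is recurrent, so $R_d(X)\subset\mathbf{RP}^{[d]}(X)$. By Lemmas 3.2 and 3.4, $X/R_d(X)$ has trivial $\mathbf{RP}^{[d]}$. Factor maps send $\mathbf{RP}^{[d]}$ into $\mathbf{RP}^{[d]}$. This gives both $\mathbf{RP}^{[d]}(X)=R_d(X)$ and the maximality of the quotient.

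Let $Y$ be a factor and $(x',y')\in\mathbf{RP}^{[d]}(Y)=R_d(Y)$. Write $ux'=auy'$ with $a\in T_d$. Choose $y\in X$ above $y'$ and an idempotent $v\in(\beta G)u$ with $vx'=x'$. Then $(vauy,y)\in R_d(X)$ lies above $(x',y')$. ∎

## 4. The compact group $\Gamma_d$

**Lemma 4.1.** *Let $X$ be minimal and distal.*

1. *If $\mathbf{RP}^{[d]}(X)=\Delta$, then $\Gamma_d$ is a compact subgroup of $\operatorname{Homeo}(X)$. It contains $T_{d-1}$ and the image of $\gamma_d(G)$.*
2. *For every $k\geq0$, $A_k=T_k/T_{k+1}$ is a compact topological group, and the map $E\times A_k\to A_k$, $(p,a)\mapsto p^{-1}ap$, is continuous.*

*Proof.* (1) Suppose $a_i\to a$ in $\Gamma_d$, $x_i\to x$, and $a_ix_i\to y$. Apply $(a_i,1_*)\in Q^d(E)$ to $(x,x_i)^{[d]}$ and pass to the limit. This gives $(ax,y)\in\mathbf{RP}^{[d]}$, so $y=ax$. Thus the compact set $\Gamma_d$ acts jointly continuously, which proves the first assertion.

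The inclusion $T_{d-1}\subset\Gamma_d$ follows from (3.2) and $Q^{d-1}(E\times E)\subset Q^d(E)$. The inclusion of $\gamma_d(G)$ was noted in §2.

(2) Replace $X$ by the system $E/T_{k+1}$. We may then assume $X=E$ and $T_{k+1}=1$. By part 1, $T_k$ is a compact group and $(a,p)\mapsto ap$ is continuous on $T_k\times E$.

We show that $(p,a)\mapsto pa$ is also continuous. Let $p_i\to p$, $a_i\to a$ and $p_ia_i\to r$. In $\{0,1\}^{k+1}$, choose a face $F$ of codimension one and an edge $e$ with exactly one endpoint in $F$. By (3.2),
$$\big([p_i]_F,\ [p_i]_F[a_i]_e\big)\in Q^{k+1}(E\times E).$$
Pass to the limit and use (3.2) again. We obtain an element of $T^{(k+1)}$ that is trivial off $e$ and has the values $a$ and $p^{-1}r$ on $e$. Dividing by $[a]_e$ gives $p^{-1}ra^{-1}\in T_{k+1}=1$. So $r=pa$.

The conjugation map therefore has the closed graph $\{(p,a,b):ap=pb\}$, and is continuous. ∎

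*Proof of Theorem C.* If $\mathbf{RP}^{[d]}=\Delta$, take $C=\Gamma_d$. Every orbit closure in $X^{\mathbb N}/C$ is a factor of $E/\Gamma_d$, which has order $d-1$.

Conversely, suppose $C$ is given, and put $Y=X^{\mathbb N}$. The set-valued map
$$\Psi(y)=\overline{\{fy^{[d]}:f\in\mathrm{HK}^d,\ f_0=1\}}$$
is lower semicontinuous. By Fort's theorem [F], its continuity points form a residual set. Choose a continuity point $y=(x,x_1,x_2,\dots)$ for which $\{x_i\}$ is dense in $X$. The set $Q^d(Y)$ is the closure of $\bigcup_z\Psi(z)$, so every cube with value $y$ at $0$ lies in $\Psi(y)\subset Q^d(\overline{Gy})$.

Let $x'\in T_dx$ and $y'=(x',x_1,x_2,\dots)$. Apply (∗) with neighbourhoods of the $x_i$ as test sets. It shows that the configuration equal to $y'$ at $(1,\dots,1)$ and to $y$ elsewhere lies in $Q^d(Y)$. Hence $(y',y)\in\mathbf{NRP}^{[d-1]}(\overline{Gy})$.

By hypothesis, $y'=cy$ for some $c\in C$. This $c$ fixes every $x_i$, so $c=1$ and $x'=x$. Thus $T_d$ fixes $x$. It is normal in the transitive group $E$, so $T_d=1$. Lemma 3.4 gives $\mathbf{RP}^{[d]}=\Delta$. ∎

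## 5. Systems of finite order

Let $W$ be a minimal metrizable $Z$-system of finite order. It is distal. A *translation* of $W$ is a homeomorphism $\varphi$ such that $[\varphi]_F$ preserves $Q^n(W)$ for all $n$ and all faces $F$ of codimension one. Translations form a closed nilpotent subgroup $\operatorname{Tr}(W)$ of $\operatorname{Homeo}(W)$ [GMV2, §2]. Enlarging $Z$ inside $\operatorname{Tr}(W)$ does not change the cubes.

Homeomorphisms belonging to $E(W)$ are translations. So are homeomorphisms $\varphi$ that commute with $Z$. Indeed, if $\varphi w=pw$ with $p\in E(W)$, then $[\varphi]_F\,qw^{[n]}=q[p]_Fw^{[n]}$ for every $q\in Q^n(E(W))$.

We quote three results. In (N1) and (N3), $Z$ has a dense subgroup generated by a compact set.

- **(N1)** A minimal metrizable $Z$-system of order $s$ is an inverse limit of $s$-step nilsystems. Every $s$-step nilsystem has order $s$. See [GMV3, Theorem 1.4 and §1.2].
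- **(N2)** If $W$ is a manifold, then $\operatorname{Tr}(W)$ is a Lie group acting transitively with discrete stabilizers. Indeed, $W$ is an ergodic nilspace [GGY, Theorem 7.14], its structure groups are Lie [GMV3, Appendix A], and [GMV2, Theorem 2.19] applies.
- **(N3)** Orbit closures in $Z$-nilsystems are sub-nilmanifolds [L2, §1]. The finitely generated case suffices, since compactly generated Lie groups have finitely generated dense subgroups. By (N2), a minimal joining of finitely many finite-order systems on manifolds is therefore a manifold.

In a nilpotent Lie group every $\operatorname{Ad}(g)$ is unipotent. Hence compact subgroups centralize the identity component.

**Lemma 5.1.** *If $W$ is a minimal $Z$-system with $\mathbf{RP}^{[d]}(W)=\Delta$, and $E=E(W)$ is nilpotent as an abstract group, then $W$ has finite order.*

*Proof.* Let $E$ have class at most $c$. We may assume $Z\subset E$. For each face $F=F_\eta$ of $\{0,1\}^n$ with $|\eta|\le c$, define a closed relation on $Q^n(E)$ by
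$$\mathcal R_F=\overline{\{(f,f[g]_F):f\in\mathrm{HK}^n(Z),\ g\in\gamma_{|\eta|}(Z)\}}.$$
The ordered composition of these relations is closed. By Lemma 2.1(2), it relates $1^{[n]}$ to every element of $\mathrm{HK}^n(Z)$, hence to every element of $Q^n(E)$.

If $(p,p')\in\mathcal R_F$, then $p=p'$ off $F$, and $(p,p')|_F$ is a cube of $E\times E$. By (3.2), $p^{-1}p'|_F\in T^{(\dim F)}$. Since $T_d=1$, Lemma 2.1(2) writes $p^{-1}p'$ as a product of elements $[a]_{F'}$ with $a\in E$ and $\operatorname{codim}F'\le m:=c+d$. So every element of $Q^n(E)$ is such a product.

Put $\Phi_j=\gamma_{\lceil j/m\rceil}(E)$. Then $[\Phi_i,\Phi_j]\subset\Phi_{i+j}$, and $\Phi_j=E$ for $j\le m$. Thus $Q^n(E)$ lies in the cubical group of $\Phi_\bullet$, and $\Gamma_n\subset\Phi_n=1$ for $n>mc$. ∎

**Lemma 5.2.** *Let $W$ be a minimal $Z$-system of finite order on a manifold, with $\mathbf{RP}^{[d]}(W)=\Delta$. Put $N_W=\operatorname{Tr}(W)^0$. The stabilizer in $N_WZ$ of a connected component of $W$ acts on that component as a $d$-step nilpotent group.*

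*Proof.* We first show, by induction on $d$, that the Lie algebra $\mathfrak n$ of $N_W$ has an invariant flag
$$\mathfrak n=\mathfrak n_0\supset\dots\supset\mathfrak n_d=0$$
with $N_WZ$ acting trivially on successive quotients.

By Lemma 4.1, $A=T_{d-1}$ is a compact subgroup of $\operatorname{Tr}(W)$, so $N_W$ centralizes it. The action of $Z$ on $\mathfrak a=\operatorname{Lie}(A)$ is unipotent. It is also relatively compact, by Lemma 4.1(2). Hence it is trivial. If $d=1$, then $A=E(W)$ is transitive, so $\mathfrak a=\mathfrak n$ and we are done.

Let $d>1$. The factor $W/A$ has finite order and trivial $\mathbf{RP}^{[d-1]}$. It is a manifold, being a homogeneous space of the Lie group $N_WZA$. The group $N_W$ acts on it by translations. Since stabilizers in $\operatorname{Tr}(W)$ are discrete, the kernel of this action has Lie algebra $\mathfrak a$. So $\mathfrak n/\mathfrak a$ embeds equivariantly in $\operatorname{Lie}\operatorname{Tr}(W/A)$, and induction gives the flag.

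Now fix a point $w$. Its component is $N_Ww$. An element $\lambda\in N_WZ$ fixing $w$ acts by $nw\mapsto(\lambda n\lambda^{-1})w$. Let $\Lambda\le\operatorname{Aut}(N_W)$ be the group of these conjugations. The group acting on the component is a quotient of $P=N_W\rtimes\Lambda$.

The connected subgroups $N_j$ corresponding to the flag satisfy $[P,N_j]\subset N_{j+1}$. Hence $[\gamma_j(P),N_0]\subset N_j$, and by induction
$$\gamma_{j+1}(P)\subset N_j\,\gamma_{j+1}(\Lambda). \tag{5.1}$$
The group $\gamma_d(\Lambda)$ acts trivially on $N_W$, so it is trivial. Therefore $\gamma_{d+1}(P)=1$. ∎

**Lemma 5.3.** *Let $G$ be finitely generated and $s$-step nilpotent, with $s\ge1$. Let $Y$ be a minimal distal metrizable $G$-system. If some orbit closure of a finite-index subgroup $H$ has order $s$ as an $H$-system, then $Y$ has order $s$.*

*Proof.* We may take $G$ free $s$-step nilpotent on $g_1,\dots,g_r$. The system $Y$ is a factor of the induced system $G\times_H\overline{Hy}$. By (N1), it suffices to show that $G\times_HW'$ has order $s$ when $W'$ is a minimal $s$-step $H$-nilsystem.

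Choose $m$ such that $H'=\langle g_1^m,\dots,g_r^m\rangle$ lies in $H$ and preserves a component $W$ of $W'$. Since $G$ is nilpotent, $H'$ has finite index. Write $W=N/\Lambda$, with $N$ an $s$-step nilpotent Lie group generated by $N^0$ and the image of $H'$. Then $N=N^0\Lambda$, and the lattice $\Lambda$ is finitely generated.

We use a standard embedding (compare [L1]). Let $U$ be the universal cover of $N^0$, and let $\Lambda_0\subset U$ be the preimage of $\Lambda\cap N^0$. Map a finitely generated free $s$-step nilpotent group $J$ onto $\Lambda$. Its unipotent action on $U$ extends to its Malcev completion $J_{\mathbb R}$.

The upper central series of $N$ gives a flag of length $s$ in $\operatorname{Lie}(U)$, on whose quotients $U$ and $J_{\mathbb R}$ act trivially. As in (5.1), the connected, simply connected group $\tilde N=U\rtimes J_{\mathbb R}$ is $s$-step nilpotent. It has the lattice $\tilde\Lambda=\Lambda_0\rtimes J$, and
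$$W=(U\rtimes J)/\tilde\Lambda\subset\tilde N/\tilde\Lambda.$$

Lift the action of each $g_i^m$ to $U\rtimes J$, and let $b_i\in\tilde N$ be the $m$-th root of the lift. By freeness, $g_i\mapsto b_i$ defines an action of $G$ on $\tilde N/\tilde\Lambda$ that extends the action of $H'$ on $W$. The map $[g,w]\mapsto(gw,gH')$ embeds $G\times_{H'}W$ in the $s$-step nilsystem $\tilde N/\tilde\Lambda\times G/H'$. So every minimal subset of $G\times_{H'}W$ has order $s$. Such a subset maps onto $G\times_HW'$. ∎

## 6. Proof of Theorem A: (1) implies (2)

The system $X$ is minimal and distal, and $\gamma_d(G)$ is equicontinuous by Lemma 4.1. By Theorem B, all factors of $X$ have trivial $\mathbf{RP}^{[d]}$.

Passing to a dense subgroup changes neither cubes nor factors. The Lie groups we construct will be closed in the homeomorphism groups of the factors. We may therefore assume that $G\subset\operatorname{Homeo}(X)$ is generated by a compact symmetric set $\Theta\ni1$. Put $C=C(X)=\Gamma_d$.

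### Step 1. Factors with $C$ a Lie group separate points

Call a closed normal subgroup of a compact group *co-Lie* if the quotient is a Lie group. Put $C_k=C\cap T_k$, so $C_0=C$ and $C_d=1$. We show by induction on $k$ that the $G$-invariant co-Lie subgroups of $C/C_k$ have trivial intersection.

Let $\bar C=C/C_{k+1}$ and $A=C_k/C_{k+1}\subset A_k$. By Lemma 4.1(2), each irreducible representation of $A$ has a finite orbit under $E$. So the $E$-invariant co-Lie subgroups of $A$ have trivial intersection. Dividing by one of them, we may assume that $A$ is Lie.

By the Peter–Weyl theorem, $\bar C$ has arbitrarily small co-Lie subgroups $P_0=\ker\rho$ with $P_0\cap A=1$. The conjugates of the representation $\rho$ by the compact set $\Theta$ fall into finitely many isomorphism classes. Hence
$$P_1=\bigcap_{g\in\Theta}g^{-1}P_0g$$
is co-Lie. By induction and the descending chain condition in $\bar C/P_1A$, there is a $G$-invariant co-Lie subgroup $P$ with $A\subset P\subset P_1A$.

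Put $P_2=P_1\cap P$. Then $P=P_2A$, so $P_0\cap P=P_2$. For $g\in\Theta$ we get
$$gP_2g^{-1}\subset P_0\cap P=P_2.$$
Thus $P_2\subset P_0$ is $G$-invariant and co-Lie, which completes the induction.

The factors $X/P$, for $G$-invariant co-Lie $P\subset C$, therefore separate points. Each $C(X/P)$ is a quotient of $C/P$, so it is Lie.

### Step 2. A nilpotent subgroup, when $C$ is Lie

Put $G^+=GC\subset E\cap\operatorname{Homeo}(X)$, with the uniform topology. Since $\mathrm{HK}^d(G^+)\subset Q^d(E)$, the relation $\mathbf{RP}^{[d]}$ is trivial for $G^+$ and all its subgroups.

Let $S=[C^0,C^0]$. It is a compact connected semisimple group, normal in $G^+$. Let $Z=Z(X)$ be its centralizer in $G^+$. Since $\operatorname{Out}(S)$ is finite, $SZ$ has finite index in $G^+$.

Let $D$ be the centralizer of $S$ in $C$, and put $D_k=D\cap T_k$. The identity component of $D$ is a torus. Each $D_k/D_{k+1}$ is a closed $G$-invariant subgroup of $A_k$, so it is $E$-invariant by Lemma 4.1(2).

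The identity component of $D_k/D_{k+1}$ is a torus, and its component group is finite. Both have discrete automorphism groups. By Lemma 4.1(2), the elements of $E$ acting trivially on all these tori and finite groups form a clopen normal subgroup $E_1$ of finite index.

Put $Z_1=Z\cap E_1$. It is closed and normal in $G^+$, and has finite index in $Z$. Its closure $\bar Z_1$ in $E$ is a subgroup of $E_1$ commuting with $S$. Hence $\gamma_d(\bar Z_1)\subset D$. Moreover $\bar Z_1$ acts trivially on the successive quotients of a finite normal series of $D$. So $\bar Z_1$ is nilpotent. By Lemma 5.1, every $Z_1$-minimal set has finite order.

We have $G^+=\Omega Z_1$ for a compact set $\Omega\ni1$ that is a finite union of cosets of $S$. By Schreier's argument, every closed subgroup $B$ of $G^+$ containing $Z_1$ is generated by the compact set $B\cap\Omega^{-1}(\Theta\cup C)\Omega$. So (N1) and (N3) apply to these subgroups.

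The $Z_1$-minimal sets partition $X$, and $G^+$ permutes them. If $W$ is one of them, then $G^+W=\Omega W$ is closed and invariant, so it equals $X$.

### Step 3. Factors of finite type

Say that a factor $X'$ has *finite type* if $C(X')$ is Lie and the $Z(X')$-minimal sets are manifolds.

In a distal system, a minimal set of a group is a finite disjoint union of minimal sets of any finite-index subgroup. So the definition is unchanged if $Z(X')$ is replaced by a finite-index subgroup.

Let $X'\to X''$ be a factor map with $C(X')$ Lie. It maps the groups $C$, $S$ and $G^+$ of $X'$ onto those of $X''$. Since $SZ$ has finite index and $S$ has finite centre, it maps $Z(X')$ onto a finite-index subgroup of $Z(X'')$.

*Finite-type factors form a directed family.* Let $X_3$ be the joining, inside $X$, of two such factors $X_1$ and $X_2$. Then $C(X_3)$ embeds in $C(X_1)\times C(X_2)$, so it is Lie. Apply Step 2 to $X_3$. A $Z_1$-minimal set is a joining of its images in $X_1$ and $X_2$, which are manifolds of finite order. By (N3) it is a manifold.

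*They separate points.* By Step 1, assume $C(X)$ is Lie. Let $W$ be a $Z_1$-minimal set. Let $B$ and $S_W$ be its stabilizers in $G^+$ and $S$. The group $B_1=B\cap SZ_1=S_WZ_1$ is normal of finite index in $B$.

Since $S_W$ commutes with $Z_1$, it acts on $W$ by translations. So $W$ has finite order for $B_1$. By (N1), the $B_1$-factor maps $\psi$ from $W$ onto manifolds separate points.

Given such a $\psi$, join the factors $\psi\circ b$, with $b$ running through representatives of $B/B_1$. The result is a $B$-factor $W'$ of $W$, and it is a manifold by (N3). Let $R\subset W\times W$ be the relation defining $W'$. Then $G^+R=\Omega R$ is a closed invariant equivalence relation on $X$ that restricts to $R$ on $W$.

The $Z_1$-minimal sets of $X/G^+R$ are homeomorphic to $W'$, so this factor has finite type. These factors separate the points of $X$.

As $X$ is metrizable, it is the inverse limit of a sequence of finite-type factors.

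### Step 4. Finite-type systems are nil-compact

Assume that $X$ has finite type, and use the notation of Step 2. Let $\mathcal N$ be the group of homeomorphisms of $X$ that commute with $S$, preserve every $Z_1$-minimal set, and act on each by a translation. It is closed in $\operatorname{Homeo}(X)$, contains $Z_1$, and is normalized by $G^+$.

The group $S$ has finitely many orbits on the family of $Z_1$-minimal sets. Choose representatives $W_1,\dots,W_r$. Restriction identifies $\mathcal N$ with the product of the centralizers of $S_{W_i}$ in $\operatorname{Tr}(W_i)$. The inverse map is given by $n(sw)=s\,n(w)$.

Each $S_{W_i}$ acts as a compact subgroup of the nilpotent Lie group $\operatorname{Tr}(W_i)$, so it centralizes $N_{W_i}$. Therefore $\mathcal N$ is a Lie group with $\mathcal N^0=\prod_iN_{W_i}$.

Let $Z_2$ consist of the elements of $Z_1$ that preserve every connected component of every $Z_1$-minimal set. It is normal in $G^+$. It has finite index in $Z_1$, since the condition need only be checked on $W_1,\dots,W_r$. Put
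$$N=\mathcal N^0Z_2,\qquad L=NG^+.$$

The group $N$ is open in $\mathcal N$, commutes with $S$, and is normalized by $G^+$. Its orbits are the components of the $Z_1$-minimal sets. By (N2) and Lemma 5.2, it acts on each of them as a $d$-step nilsystem. Since it acts faithfully on $X$, it is $d$-step nilpotent.

The group $SN$ is closed in $\operatorname{Homeo}(X)$. It is a Lie group, being a quotient of $S\times N$. It has finite index in $L$, because $SZ_2$ has finite index in $G^+$. So $L$ is a Lie group, closed in $\operatorname{Homeo}(X)$ and containing $G$.

Finally, $\mathcal N^0Z_1$ is transitive on $W_1$, and $G^+W_1=X$. So $L$ is transitive, and $X$ is $d$-step nil-compact. ∎

## 7. Proof of Theorem A: (2) implies (1)

For $d=1$ the system is equicontinuous, and the claim is immediate. Let $d\ge2$. Equicontinuity passes to factors, and triviality of $\mathbf{RP}^{[d]}$ passes to inverse limits. So we may assume that $X=L/\Lambda$ is nil-compact.

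Replace $G$ by a finitely generated dense subgroup of the closure of its image in $L$. This preserves $\mathbf{RP}^{[d]}$ and the equicontinuity of $\gamma_d(G)$.

The group $N$ acts distally on each of its orbits, and distinct orbits are disjoint compact sets. So $N$ acts distally on $X$. Since $L/N$ is compact, so does $L$. Hence $X$ is distal and minimal for $G$.

Let $E_N$ be the Ellis group of $(X,N)$. Its subgroup $\Gamma_{d+1}$ acts trivially on each $N$-orbit, so it is trivial. Thus its subgroup $C_N:=\Gamma_d$ is central in $E_N$. It also commutes with $S$, so it commutes with the open subgroup $SN$ of $L$.

Let $O$ be any neighbourhood of $1$ in $SN$. All sufficiently close points $x,y$ satisfy $y\in Ox$, and then $cy\in Ocx$ for every $c\in C_N$. So $C_N$ is equicontinuous, and is a compact subgroup of $\operatorname{Homeo}(X)$. It is normalized by $L$, because $N$ is normal. Therefore
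$$C=\overline{\gamma_d(G)}\;S\,C_N$$
is a compact group of homeomorphisms normalized by $G$.

The $N$-orbit closures in $X^{\mathbb N}/SC_N$ are factors of $E_N/C_N$, so they have order $d-1$. The finite-index subgroup $H=G\cap SN$ acts on this space through elements of $N$. Hence $H$-orbit closures have order $d-1$ there, and also in the factor $X^{\mathbb N}/C$.

On $X^{\mathbb N}/C$, the group $\gamma_d(G)$ acts trivially. By Lemma 5.3 with $s=d-1$, all $G$-orbit closures in this space have order $d-1$. Theorem C gives $\mathbf{RP}^{[d]}(X)=\Delta$. ∎

The last corollary shows how the classical statement fits into Theorem A. The theorem of Host and Maass is the case $G=\mathbb Z$, $d=2$.

**Corollary.** *Let $G$ be finitely generated and nilpotent of class at most $d$. Then $\mathbf{RP}^{[d]}=\mathbf{NRP}^{[d]}$ in every minimal metrizable $G$-system. A transitive metrizable $G$-system has $\mathbf{RP}^{[d]}=\Delta$ if and only if it is an inverse limit of $d$-step nilsystems.*

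*Proof.* The group $G$ is amenable. By Theorem B and (N1), it suffices to show that a minimal metrizable system with $\mathbf{RP}^{[d]}=\Delta$ has order $d$.

Its Ellis group is solvable: $T_1$ is nilpotent by Lemma 2.1(1), and $E/T_1$ is a compact group with a dense nilpotent subgroup. So $S=1$ for every finite-type factor. In such a factor, a finite-index subgroup of $G$ acts through $N$, and Lemma 5.3 with $s=d$ shows that the factor has order $d$. This property passes to the inverse limit. ∎
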